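\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fp}{\mathbb{F}_p}

\begin{document}
\title{On finite bases of identities in the products of Burnside varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Denote by $\B_m$ the variety of groups of exponent dividing $m$. Boatman and Olshanskii showed that $\B_p\B_p$ has no finite basis of identities if $p$ is a prime greater than $10^{10}$. We prove that for all but finitely many $m$ and for every $n$, the product $\B_m\B_n$ is finitely based if and only if $\gcd(m,n^2)\le 2$. The criterion holds, in particular, whenever $m$ has an odd divisor $\ge 665$, and it extends to an arbitrary proper variety as the right factor. Its positive half holds for all $m$ and gives new finitely based products with non-coprime exponents. For example, $\B_m\B_2$ is finitely based exactly when $4$ does not divide $m$.
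\end{abstract}

\section{Introduction}

A variety of groups is {\it finitely based} if finitely many identities define it. It has {\it finite axiomatic rank} if it is defined by some set of identities in finitely many variables. We use the notation of \cite{HN}. Thus $V(G)$ is the verbal subgroup of a group $G$ corresponding to a variety $\V$, and $G$ lies in the product $\mathcal{UV}$ when $V(G)\in\mathcal U$. The free group with basis $x_1,\dots,x_r$ is $F_r$, and $\OO$ is the variety of all groups. For $m\ge 1$, the Burnside variety $\B_m$ is given by the law $x^m=1$, and its verbal subgroup is written $G^m$. The {\it exponent} of $\V$ is the integer $n\ge 0$ such that $V(\mathbb Z)=n\mathbb Z$. So $n=0$ if $\V$ contains an infinite cyclic group.

Varieties with no finite basis were discovered by Olshanskii \cite{O70}, Adian \cite{A70} and Vaughan-Lee \cite{VL}. Soon afterwards Bryant \cite{Br} and Kleiman \cite{K73} found that $\B_4\B_2$ is one of them. This leads to the question of which products $\B_m\B_n$ are finitely based, that is, for which $m$ and $n$ the system
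\begin{equation}\label{sys}
(x_1^nx_2^n\cdots x_k^n)^m=1,\qquad k=1,2,\dots
\end{equation}
is equivalent to a finite subsystem.

The answer is easily seen to be positive when $m$ and $n$ are coprime. It is also positive for $m\le 3$, because Higman \cite{Hi} proved that the product of a nilpotent variety and a finitely based one is finitely based; see \cite{BKN} for a generalization. In the other direction, Kleiman \cite{K74} proved that $\B_m\V$ is not finitely based if $\V\ne\OO$ and, for some prime $p$, we have $p^2\mid m$ and $p$ divides the exponent of $\V$. These results leave out the case where the common prime divisors of $m$ and $n$ occur in $m$ only to the first power. Gupta and Krasilnikov (\cite{GK}, Problem 2) asked about $\B_p\B_p$, and Boatman and Olshanskii \cite{BO} showed that this variety has infinite axiomatic rank for primes $p>10^{10}$. Further non-finitely based products appear in Boatman's thesis \cite{Bo} on groups of large odd exponent.

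We settle the question for all right factors and all but finitely many $m$.

\begin{theorem}\label{main}
Let $m$ be either an integer having an odd divisor $\ge 665$ or any sufficiently large integer. Let $\V\ne\OO$ be an arbitrary variety, and let $n$ be its exponent. Then $\B_m\V$ is finitely based if and only if $\V$ is finitely based and $\gcd(m,n^2)\le 2$.

In particular, for these $m$ and all $n\ge 1$, the variety $\B_m\B_n$ is finitely based if and only if $\gcd(m,n^2)\le 2$.
\end{theorem}

Thus coprimality is not the right condition, however large $m$ is. There is one more finitely based family, in which $m$ is twice an odd number and $\gcd(m,n)=2$. This half of the theorem needs no assumption on the size of $m$, and the basis is explicit.

\begin{theorem}\label{pos}
Let $m\ge 1$, and let $\V$ be a finitely based variety of exponent $n$, where $\gcd(m,n^2)\le 2$. Then $\B_m\V$ is finitely based. If $\V=\B_n$, it is defined by the single identity
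$$(x_1^nx_2^n\cdots x_{15}^n)^m=1.$$
\end{theorem}

The other half has the following sharper form.

\begin{theorem}\label{neg}
There is a power $q$ of $2$ with the following property. Let $\V\ne\OO$ be a variety of exponent $n$, and let a prime $p$ divide both $m$ and $n$. Assume one of the conditions

(a) $p^2\mid m$;

(b) $p$ is odd and $m$ has an odd divisor $\ge 665$;

(c) $p$ is odd and $q\mid m$.

\noindent Then $\B_m\V$ has infinite axiomatic rank. If $\V=\B_n$, then for every $k\ge 1$ the identity $(x_1^n\cdots x_{k+1}^n)^m=1$ does not follow from the set of all $k$-variable identities of $\B_m\B_n$.
\end{theorem}

For instance, $\B_p\B_p$ is not finitely based for any prime $p>665$, and $\B_m\B_m$ is not finitely based for any $m\ge 1330$. When $n>1$ is a power of $2$, the two theorems leave no exceptions: $\B_m\B_n$ is finitely based if and only if $4\nmid m$.

The proof of Theorem \ref{neg} starts from an idea of \cite{BO}: the order of an element is prescribed by its image in an elementary abelian $p$-group, where one cyclic subgroup is singled out. We replace the counting argument of \cite{BO} by a rank estimate that works for every $\V$, and we obtain the torsion groups from the periodic products of Adian \cite{A76} and Coulon \cite{Co}. Coulon's theorem is used only in case (c), and it gives no explicit value of $q$. In case (a) the absence of a finite basis is Kleiman's theorem; we include a short argument because we need the form stated above. For very large odd $m$, case (b) may overlap with \cite{Bo}. The proof of Theorem \ref{pos} is elementary and independent of all this. It is based on the classical use of dihedral subgroups to conjugate involutions.

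\begin{rk}\label{small}
Some values of $m$ have to be excluded from Theorem \ref{main}. For $m=3$ and $m=6$ the product $\B_m\V$ is finitely based whenever $\V$ is, by Higman's theorem and Proposition \ref{six}. We do not determine the whole finite set of exceptions. In particular, the case of $\B_p\B_p$ with $5\le p\le 661$ remains open. Proposition \ref{hughes} explains the difficulty for the smallest primes: if $\B_5\B_5$ is not finitely based, then either there is an infinite finitely generated group of exponent dividing $25$, or nontrivial Hughes subgroups of finite $5$-groups have unbounded index.
\end{rk}

\section{Finite $p$-groups with prescribed orders}\label{fin}

Let $p$ be a prime divisor of $m$. We call the pair $(m,p)$ {\it admissible} if for every finite-dimensional vector space $Z$ over $\Fp$ and every nonzero $c\in Z$, there are a group $H$ and an epimorphism $\pi\colon H\to Z$ such that

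\begin{enumerate}
\item[(H1)] $h^m=1$ whenever $\pi(h)=0$ or $\pi(h)\notin\langle c\rangle$;
\item[(H2)] $a^m\ne 1$ for some $a\in H$ with $\pi(a)=c$.
\end{enumerate}

These conditions are modelled on Lemma 4.2 of \cite{BO}. In Kleiman's case they can be met by finite groups.

\begin{lemma}\label{square}
If $p^2\mid m$, then $(m,p)$ is admissible.
\end{lemma}

\proof Let $ps$ be the largest power of $p$ dividing $m$, so that $p\mid s$. Take the free associative $\Fp$-algebra with $1$ on the generators $\xi_y$, $y\in Z$, and let $A=A_0\oplus\dots\oplus A_s$ be its quotient by the monomials of degree greater than $s$. Put $J=A_1\oplus\dots\oplus A_s$. The group $Z$ acts on $A$ by the automorphisms $\tau_z\colon\xi_y\mapsto\xi_{y+z}$.

Let $I\subseteq A_s$ be the span of the powers $u^s$, where $u\in A_1$ is fixed by $\tau_z$ for at least one $z\notin\langle c\rangle$. This is a $Z$-invariant ideal of $A$. Hence $Z$ acts on the finite $p$-group $S=1+J/I$. Let $H=S\rtimes Z$, and let $\pi$ be the projection onto $Z$.

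Consider $h=(g,z)$, and let $u\in A_1$ be the linear term of $g$. The element $h^p=g\,\tau_z(g)\cdots\tau_z^{p-1}(g)$ of $S$ has linear term $\bar u=u+\tau_z(u)+\dots+\tau_z^{p-1}(u)$. Since $s$ is a power of $p$ and $J^{s+1}=0$, we get
$$h^{ps}=1+\bar u^{\,s}\pmod I.$$
If $z=0$, then $\bar u=pu=0$. If $z\notin\langle c\rangle$, then $\bar u^{\,s}\in I$ because $\tau_z$ fixes $\bar u$. This gives (H1).

For every coset $C$ of $\langle c\rangle$ in $Z$, form the monomial $\prod_{y\in C}\xi_y^{s/p}$, with the factors in some fixed order. Let $\lambda\colon A_s\to\Fp$ be the sum of the coefficients of these monomials. For $u=\sum_y\alpha_y\xi_y$ we have
$$\lambda(u^s)=\sum_C\prod_{y\in C}\alpha_y^{s/p}.$$
Suppose that $\tau_z(u)=u$ with $z\notin\langle c\rangle$. Translation by $z$ permutes the cosets in orbits of length $p$, and the summands are constant on each orbit. Therefore $\lambda(I)=0$. For $a=(1+\xi_0,c)$, however, $\bar u=\sum_{y\in\langle c\rangle}\xi_y$ and $\lambda(\bar u^{\,s})=1$. Thus $a^{ps}\ne1$. As $H$ is a $p$-group, $a^m\ne 1$.
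\endproof

\section{Periodic products}\label{inf}

When $p^2\nmid m$ we use infinite groups, supplied by the following known results.

\begin{lemma}\label{prod}
There is a power $q$ of $2$ such that the following holds if

(1) (Adian \cite{A76,A10}; see also \cite{Iv}) $d$ is odd and $d\ge 665$, or

(2) (Coulon \cite{Co}) $d$ is a positive multiple of $q$.

\noindent For any nontrivial finite groups $G_1$, $G_2$ of odd order, the free product $G=G_1*G_2$ has a normal subgroup $N\le G^d$ such that $G_1$ and $G_2$ embed in $G/N$, and every element of $G/N$ either is conjugate to an element of $G_1\cup G_2$ or satisfies $x^d=1$.
\end{lemma}

In case (1), $G/N$ is Adian's $d$-periodic product. Case (2) is the general theorem on partially periodic quotients of \cite{Co}, Section 5, applied to the action of $G$ on its Bass--Serre tree. Let us explain why $q$ is a power of $2$ independent of the factors. That theorem requires $d$ to be large and divisible by the product of a power of $2$ and the exponent of a {\it model collection} of groups. The bounds depend only on this collection and on numerical invariants of the action: the hyperbolicity constant, the injectivity radius, and the invariants $A$ and $\nu$. For actions on simplicial trees with trivial edge stabilizers, these invariants are controlled by absolute constants.

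The model collection must contain, for every dihedral pair $(E,C)$, a group $\mathbf E$ such that $E$ embeds in $E/C\times\mathbf E$. Here $C$ is a {\it dihedral germ}, that is, an elliptic subgroup in which some subgroup of $2$-power index is normalized by a loxodromic element. A nontrivial elliptic subgroup of $G$ fixes exactly one vertex, so no loxodromic element normalizes it. Hence $C$ is a $2$-group, and it is trivial since $G$ has no involutions. So the trivial group alone forms a model collection, just as it does for a free group.

From now on $q$ is the number given by Lemma \ref{prod}.

\begin{lemma}\label{adm}
Let $p$ be a prime divisor of $m$. Each of the conditions (a), (b), (c) of Theorem \ref{neg} implies that $(m,p)$ is admissible.
\end{lemma}

\proof By Lemma \ref{square}, we may assume that $p^2\nmid m$ and that (b) or (c) holds. Let $d$ be the largest odd divisor of $m$ in case (b), and let $d=m$ in case (c). Then $p\mid d$, $d\mid m$, and Lemma \ref{prod} applies to $d$.

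Write $Z=\langle c\rangle\oplus Z'$, and let $\langle a\rangle$ be cyclic of order $p^2$. If $Z'=0$, put $H=\langle a\rangle$. Otherwise let $H$ be the quotient of $\langle a\rangle*Z'$ given by Lemma \ref{prod}. The epimorphism $\langle a\rangle*Z'\to Z$ which sends $a$ to $c$ and is the identity on $Z'$ kills all $d$th powers. So it induces an epimorphism $\pi\colon H\to Z$.

If $h^m\ne 1$, then $h$ is conjugate into one of the factors and $h^p\ne 1$. Hence $h$ is conjugate to a generator of $\langle a\rangle$, and $\pi(h)\in\langle c\rangle\setminus\{0\}$. This proves (H1). Finally, $a$ has order $p^2$ in $H$, which gives (H2).
\endproof

\section{Products of infinite axiomatic rank}\label{mc}

In this section $\V\ne\OO$ is a variety whose exponent $n$ is divisible by a prime $p$, and $k\ge 1$ is fixed. An element of a free group is {\it primitive} if it belongs to some free basis.

We use the Magnus homomorphism $\mu\colon x_i\mapsto 1+\xi_i$ from $F_\infty$ to the units of the algebra of formal power series over $\Fp$ in noncommuting variables $\xi_1,\xi_2,\dots$. It is well known to be injective. A homogeneous polynomial $f$ of positive degree is uniquely written as $f=\sum_i\xi_if_i$, and we define its {\it rank} to be the dimension of the span of the $f_i$.

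\begin{lemma}\label{tensor}
There are a free group $F$, an epimorphism $\rho$ of $V(F)$ onto a finite-dimensional $\Fp$-space $Z$, and an element $w\in V(F)$ such that $\rho(w)\ne 0$ and
$$\rho(V(K))\cap\langle\rho(w)\rangle=0$$
for every $k$-generated subgroup $K\le F$. If $\V=\B_n$, one can take $F=F_{k+1}$ and $w=x_1^n\cdots x_{k+1}^n$.
\end{lemma}

\proof Since $V(F_\infty)\ne\{1\}$, there is a least $t$ such that $\mu(v)-1$ has a nonzero component of degree $t$ for some $v=v(x_1,\dots,x_r)\in V(F_\infty)$. The variety $\V$ contains a group of order $p$, so the exponent sums of its laws are divisible by $p$. Hence $t\ge 2$. If $\V=\B_n$ and $s$ is the largest power of $p$ dividing $n$, then $\mu(u^n)=(1+(\mu(u)-1)^s)^{n/s}$ for every word $u$. In this case $t=s$, and we choose $v=x_1^n$.

Let $F=F_{(k+1)r}$ and $w=v_0v_1\cdots v_k$, where $v_j=v(x_{jr+1},\dots,x_{jr+r})$. For $u\in V(F)$, let $\rho(u)$ be the component of degree $t$ of $\mu(u)$. By the minimality of $t$, the map $\rho$ is a homomorphism to the additive group of homogeneous polynomials of degree $t$. Let $Z$ be its image.

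The polynomial $f=\rho(w)$ is a sum of $k+1$ nonzero polynomials in disjoint sets of variables. Each of them contributes a nonzero $f_i$ of degree $t-1\ge 1$ in its own variables. Therefore $f$ and its nonzero scalar multiples have rank at least $k+1$.

Now let $K=\langle g_1,\dots,g_k\rangle$, and let $\ell_j$ be the linear term of $\mu(g_j)$. An element $g\in V(K)$ has the form $u(g_1,\dots,g_k)$ with $u\in V(F_k)$. As $\mu(u)-1$ has no terms of degree less than $t$, the polynomial $\rho(g)$ is obtained from the component of degree $t$ of $\mu(u)$ by the substitution $\xi_j\mapsto\ell_j$. Thus $\rho(g)=\sum_{j=1}^k\ell_jh_j$ for some polynomials $h_j$, and its rank is at most $k$. So $\rho(g)$ is not a nonzero multiple of $f$.
\endproof

\begin{lemma}\label{prim}
The free group $R=V(F)$ has a primitive element $b$ with $\langle\rho(b)\rangle=\langle\rho(w)\rangle$. If $\V=\B_n$, one can take $b=w$.
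\end{lemma}

\proof The element $w$ lies in a finitely generated free factor $R_0$ of $R$. Its image in the free abelian group $R_0/[R_0,R_0]$ is a multiple of a basis vector. Every automorphism of this abelian group lifts to $R_0$, so the basis vector is the image of a primitive element $b$. Then $\rho(w)$ is a nonzero multiple of $\rho(b)$.

Let $\V=\B_n$. The words $1$ and $x_i^j$, where $1\le i\le k+1$ and $0<j<n$, are distinct modulo $[F,F]F^n$. They form a prefix-closed set, which therefore extends to a Schreier transversal of $R$ in $F$. The corresponding free basis of $R$ contains $x_1^n,\dots,x_{k+1}^n$. Replacing $x_1^n$ by $w$ gives another basis.
\endproof

\begin{lemma}\label{L}
If $(m,p)$ is admissible, then $F$ has a normal subgroup $N$ such that $b^m\notin N$ and all $k$-generated subgroups of $F/N$ lie in $\B_m\V$.
\end{lemma}

\proof Let $N$ be generated by the powers $u^m$, where $u\in V(K)$ and $K$ runs over the $k$-generated subgroups of $F$. This generating set is invariant under conjugation, so $N$ is normal in $F$. For each such $K$, the group $V(KN/N)=V(K)N/N$ lies in $\B_m$, that is, $KN/N\in\B_m\V$.

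Choose $H$, $\pi$ and $a$ satisfying (H1) and (H2) for the space $Z$ and the vector $c=\rho(b)$. Since $b$ is primitive in $R$ and $\pi$ is onto, there is a homomorphism $\theta\colon R\to H$ with $\pi\theta=\rho$ and $\theta(b)=a$. If $u\in V(K)$ with $K$ as above, then $\rho(u)=0$ or $\rho(u)\notin\langle c\rangle$ by Lemmas \ref{tensor} and \ref{prim}. Hence $\theta(u^m)=1$ by (H1). Thus $N\le\ker\theta$, whereas $\theta(b^m)=a^m\ne 1$.
\endproof

{\bf Proof of Theorem \ref{neg}.} By Lemma \ref{adm}, we may apply Lemma \ref{L} for any $k$. The group $F/N$ satisfies every $k$-variable identity of $\B_m\V$. It does not satisfy the identity $b^m=1$, which holds in $\B_m\V$ because $b\in V(F)$. So the axiomatic rank is infinite. For $\V=\B_n$ we have $b=x_1^n\cdots x_{k+1}^n$, and the last assertion follows too. $\Box$

\section{Involutions and finite bases}\label{inv}

We call a subset $X$ of a group {\it normal} if it contains $1$ and is closed under inversion and conjugation. Let $X_j$ denote the set of products of $j$ elements of $X$. Then $X=X_1\subseteq X_2\subseteq\dots$ are normal subsets. Theorem \ref{pos} will be deduced from the next statement.

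\begin{prop}\label{local}
Let $e\ge1$ be odd, and let $X$ be a normal subset of a group $G$ containing all solutions of $x^e=1$ in $G$. If $u^{2e}=1$ for all $u\in X_{15}$, then $\langle X\rangle\in\B_{2e}$.
\end{prop}

We keep these hypotheses in the three lemmas below. For an element $g$ with $g^{4e}=1$, put $g^*=g^{e^2}$; this is the $2$-part of $g$. Since $4\mid e^2-1$, the element $g^{e^2-1}$ satisfies $x^e=1$ and so lies in $X$. Thus
\begin{equation}\label{star}
g^*\in gX=Xg,\qquad (g^*)^4=1,\qquad\text{and}\quad (g^*)^2=1\ \text{ if }\ g^{2e}=1.
\end{equation}
Suppose that $a^2=b^2=(ab)^{4e}=1$, and put $j=(e^2-1)/2$. Conjugation by $a$ inverts $ab$, and therefore
\begin{equation}\label{dih}
(ab)^*b=(ab)^{e^2-1}a=(ab)^ja(ab)^{-j}.
\end{equation}
So $(ab)^*b$ belongs to $Xa$ and is conjugate to $a$ in $\langle a,b\rangle$.

Let $T=\{t\in X_5\mid t^2=1\}$, and let $Y$ be the set of all products, of any length, of pairwise commuting elements of $T$. Both sets are normal, and $y^2=1$ for $y\in Y$. We are going to show that the $2$-part of every element of $\langle X\rangle$ is in $Y$.

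\begin{lemma}\label{comm}
Let $v_1,\dots,v_r\in T$ commute pairwise, and let $t\in X_{10}$, $t^2=1$. Then $t$ is conjugate in $\langle t,v_1,\dots,v_r\rangle$ to an element commuting with all the $v_i$.
\end{lemma}

\proof Put $t_0=t$, and suppose that a conjugate $t_{i-1}$ commuting with $v_1,\dots,v_{i-1}$ has been found. We have $t_{i-1}v_i\in X_{15}$, so $(t_{i-1}v_i)^{2e}=1$. By (\ref{dih}), the element $t_i=(t_{i-1}v_i)^*v_i$ is conjugate to $t_{i-1}$ in $\langle t_{i-1},v_i\rangle$. This subgroup centralizes $v_1,\dots,v_{i-1}$. Moreover $(t_iv_i)^2=1$ by (\ref{star}), so $t_i$ commutes with $v_i$ as well.
\endproof

\begin{lemma}\label{four}
If $y\in Y$, $t\in T$ and $(yt)^4=1$, then $yt\in Y$. In particular, $(yt)^2=1$.
\end{lemma}

\proof Write $y=v_1\cdots v_r$ with pairwise commuting $v_i\in T$. The element $w=(yt)^2=(yty)t$ lies in $X_{10}$, and $w^2=1$. It is inverted by $y$ and $t$, so it commutes with both. The group $\langle w,v_1,\dots,v_r\rangle$ centralizes $y$. By Lemma \ref{comm}, we can conjugate all the $v_i$ by one element of this group so that they commute with $w$. Their product is still $y$. We assume that this has been done.

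Now $w$ is central in $L=\langle t,v_1,\dots,v_r\rangle$. The $v_i$ commute with $y$, and $tyt=yw$. Hence the conjugacy class of $y$ in $L$ is contained in $\{y,yw\}$. The centralizer $C_L(y)$ thus has index at most $2$ and is normal in $L$. By Lemma \ref{comm}, for some $h\in L$ the element $t'=h^{-1}th$ commutes with all the $v_i$. Then $t'\in C_L(y)$, and so $t\in C_L(y)$. Consequently $y$ is central in $L$, and $h^{-1}(yt)h=v_1\cdots v_rt'\in Y$.
\endproof

\begin{lemma}\label{step}
If $f=yu$, where $y\in Y$ and $u\in X_2$, then $f^{4e}=1$ and $f^*\in Y$.
\end{lemma}

\proof We have $f^2=(yuy)u\in X_4$, whence $f^{4e}=1$. Put $b=f^*$ and $s=b^2=(f^2)^*$. By (\ref{star}), $yb\in X_3$ and $s\in T$.

We first replace $y$ by a conjugate commuting with $s$. Since $(ys)^2=(ysy)s\in X_{10}$, we have $(ys)^{4e}=1$. By (\ref{dih}), the element $y_1=(ys)^*s$ is a conjugate of $y$ lying in $Xy$. So $y_1\in Y$ and $(y_1s)^4=1$. By Lemma \ref{four}, $y_1$ commutes with $s$.

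Next, $z=y_1b\in Xyb\subseteq X_4$. Hence $z^{2e}=1$ and $t=z^*\in T$. The element $s$ commutes with $z$, and
$$y_1zy_1=by_1=sz^{-1}.$$
Raising this to the odd power $e^2$, we get $y_1ty_1=st$, that is, $(y_1t)^2=s$. So $(y_1t)^4=1$, and Lemma \ref{four} shows that $y_1t\in Y$ and $s=1$.

Thus $b^2=1$ and $by_1=z^{-1}$. By (\ref{dih}), $b$ is conjugate to $(by_1)^*y_1=ty_1=(y_1t)^{-1}\in Y$.
\endproof

{\bf Proof of Proposition \ref{local}.} Let $\Omega$ be the set of all $g\in G$ with $g^{4e}=1$ and $g^*\in Y$. It contains $1$. If $g\in\Omega$ and $x\in X$, then $gx\in g^*X_2$ by (\ref{star}), so $gx\in\Omega$ by Lemma \ref{step}. Hence $\langle X\rangle\subseteq\Omega$. For $g\in\Omega$ we have $g^{2e^2}=g^{4e}=1$, and therefore $g^{2e}=1$. $\Box$

\bigskip

{\bf Proof of Theorem \ref{pos}.} Let $\V$ be defined by the laws $v_1=\dots=v_r=1$. In a group $G$, let $X$ be the set of values of the words $x^n,v_1^{\pm1},\dots,v_r^{\pm1}$. It is a normal subset generating $V(G)$. The condition
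\begin{equation}\label{basis}
u^m=1\quad\text{for all } u\in X_{15}
\end{equation}
is a finite system of identities, and it holds in $\B_m\V$. For $\V=\B_n$ it is the identity in the statement. We must show that (\ref{basis}) implies $\langle X\rangle\in\B_m$.

An element of finite order coprime to $n$ is an $n$th power, so it lies in $X$. If $\gcd(m,n)=1$, then (\ref{basis}) gives $X_2\subseteq X$, and $X$ itself is a subgroup belonging to $\B_m$. Otherwise $\gcd(m,n^2)=2$. Then $m=2e$, where $e$ is odd and coprime to $n$, and Proposition \ref{local} applies. $\Box$

\bigskip

{\bf Proof of Theorem \ref{main}.} The conditions are sufficient by Theorem \ref{pos}. To prove that they are necessary, note that every $m\ge 665q$ has an odd divisor $\ge 665$ or is divisible by $q$. So we may assume that $m$ has one of these two properties. If $\gcd(m,n^2)>2$, then either $4\mid m$ and $2\mid n$, or an odd prime divides both $m$ and $n$. In both cases $\B_m\V$ is not finitely based, by Theorem \ref{neg}.

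Finally, suppose that $\B_m\V$ is finitely based. Write $\V$ as the intersection of a descending chain of finitely based varieties $\V_i\ne\OO$. Then $V(F_\infty)^m$ is the union of the subgroups $V_i(F_\infty)^m$, and one of them contains a finite basis of $\B_m\V$. Hence $\B_m\V=\B_m\V_i$ for some $i$. By the theorem of B.~H., H. and P.~M.~Neumann and Shmelkin, the varieties other than $\OO$ form a free monoid (\cite{HN}, Chapter 2, Section 3). So $\V=\V_i$ is finitely based. $\Box$

\section{Small exponents}\label{sm}

Here we prove the two assertions made in Remark \ref{small}. The first is an application of the method of \cite{Hi} and \cite{BKN}.

\begin{prop}\label{six}
If $\V$ is finitely based, then so is $\B_6\V$.
\end{prop}

\proof As in the proof of Theorem \ref{pos}, it is enough to find $k$ with the following property: if a group $H$ is generated by a normal subset $X$ and $u^6=1$ for all $u\in X_k$, then $H\in\B_6$.

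Let $\ell=2$ or $3$. We first check that

\smallskip
$(*)$ {\it a group lies in $\B_\ell$ if every four elements of some generating set generate a subgroup in $\B_\ell$.}
\smallskip

\noindent Such a group is nilpotent of class at most $3$, since this is true of the groups in $\B_\ell$. Let $r>4$, and suppose that any $r-1$ generators generate a subgroup in $\B_\ell$. Let $\delta_i$ be the retraction of $F_r$ deleting $x_i$. For $w_0\in F_r^\ell$, put $w_i=w_{i-1}\delta_i(w_{i-1})^{-1}$, $1\le i\le r$. All these words lie in $F_r^\ell$ and have the same value on any $r$ generators. The word $w_r$ is killed by every $\delta_i$, so it lies in the $r$th term of the lower central series, and its value is $1$. This proves $(*)$ by induction.

The subgroup $F_4^\ell$ has finite index in $F_4$, so it is finitely generated. By $(*)$, the values of its generators and their inverses on quadruples from $X$ form a normal generating subset of $H^\ell$. Applying this twice, we see that $N_1=(H^3)^2$ is generated by values on $X$ of words from $(F_{16}^3)^2$. Any four of these values lie in $(K^3)^2$ for a subgroup $K$ generated by $64$ elements of $X$. The analogous statement holds for $N_2=(H^2)^3$.

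The group $F_{64}/F_{64}^6$ is finite \cite{Ha}, so it is defined by finitely many sixth powers. Hence all such subgroups $K$ are finite groups in $\B_6$, provided $k$ is a large enough absolute constant. These groups are solvable, of $2$-length and $3$-length at most $1$ \cite{HH}. Therefore $(K^3)^2\in\B_3$ and $(K^2)^3\in\B_2$. By $(*)$, $N_1\in\B_3$ and $N_2\in\B_2$. So $H^6\le N_1\cap N_2=\{1\}$.
\endproof

The {\it Hughes subgroup} of a $p$-group is generated by its elements $g$ with $g^p\ne 1$. Wall \cite{W} constructed a finite $5$-group in which this subgroup is nontrivial and has index $25$. To our knowledge, it is not known for any $p\ge 5$ whether the index of a nontrivial Hughes subgroup of a finite $p$-group can be arbitrarily large.

\begin{prop}\label{hughes}
Let $p$ be a prime such that $\B_p\B_p$ is not finitely based and $\B_{p^2}$ is locally finite. Then for every $j$ there is a finite $p$-group whose Hughes subgroup is nontrivial and has index at least $p^j$.
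\end{prop}

\proof Let $j\ge1$ and $k=j(p-1)$. Some finitely generated group $G\notin\B_p\B_p$ satisfies $(x_1^p\cdots x_{2k}^p)^p=1$. It lies in $\B_{p^2}$, so it is a finite $p$-group. Hence $G^p$ has a quotient $P$ such that $P^p$ is central of order $p$. Identify $P^p$ with $\Fp$, and extend the function $\varphi(g)=g^p$ linearly to the group algebra $\Fp P$. The images of the $p$th powers of $G$ form a normal generating subset $X$ of $P$, and $\varphi$ vanishes on $X_{2k}$. Every left-normed commutator of elements of $X$ lies in $X_2$, since $[g,x]=(g^{-1}x^{-1}g)x$.

The augmentation ideal $\Delta$ of $\Fp P$ is nilpotent, so there is a largest $d\ge1$ with $\varphi(\Delta^d)\ne0$. Consider the products
$$(y_1-1)\cdots(y_r-1),$$
where $y_i$ is a left-normed commutator of weight $d_i\ge 1$ in elements of $X$ and $\sum d_i=d$. Here $y_i-1\in\Delta^{d_i}$, and these products span $\Delta^d$ modulo $\Delta^{d+1}$. Choose one on which $\varphi$ takes a value $\lambda\ne0$, with $r$ as small as possible. Expanding the product shows that $r>k$. Modulo $\Delta^{d_i+d_l+1}$, the ring commutator of $y_i-1$ and $y_l-1$ is a linear combination of elements $y-1$, where $y$ is a left-normed commutator of weight $d_i+d_l$. By the minimality of $r$, the value $\lambda$ therefore does not depend on the order of the factors.

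For $J\subseteq\{1,\dots,r\}$, define $\sigma_J\colon F_r\to P$ by $x_i\mapsto y_i$ for $i\in J$ and $x_i\mapsto1$ otherwise. Let $w\in F_r$ have exponent sums $t_1,\dots,t_r\in\Fp$. We claim that
\begin{equation}\label{cross}
\sum_J(-1)^{r-|J|}\varphi(\sigma_J(w))=\lambda\,t_1\cdots t_r.
\end{equation}
Indeed, $\sigma_J(w)$ is obtained from $\mu(w)$ by substituting $y_i-1$ or $0$ for $\xi_i$. Only monomials containing all the variables survive in the alternating sum. Those with a repeated variable give elements of $\Delta^{d+1}$, on which $\varphi$ vanishes. Each of the others gives $\lambda$. The sum of their coefficients is the coefficient of $\xi_1\cdots\xi_r$ in the commutative image of $\mu(w)$, which is $t_1\cdots t_r$.

Take the direct product of copies of $P$ indexed by the sets $J$. On its central subgroup $\prod_JP^p$, consider the sum with signs $(-1)^{r-|J|}$, and let $\bar P$ be the quotient of the product by the kernel of this sum. Let $D$ be the image of $F_r$ in $\bar P\times\Fp^r$ under the map given by the $\sigma_J$ and the exponent sums. By (\ref{cross}), an element $g\in D$ satisfies $g^p\ne1$ if and only if all coordinates of its projection to $\Fp^r$ are nonzero.

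Since $r\ge 1+j(p-1)$, we can embed $\Fp^{j+1}$ in $\Fp^r$ by the linear forms $s_0$ and $s_0-\gamma s_i$, where $1\le i\le j$ and $\gamma\in\Fp\setminus\{0\}$, repeating $s_0$ in the remaining coordinates. All these forms are nonzero exactly when $s_0\ne0$ and $s_1=\dots=s_j=0$. The preimage of this subspace in $D$ is the required group.
\endproof

\begin{rk}
The number $665$ enters our proofs only through Lemma \ref{prod} (1). Free Burnside groups are now known to be infinite for somewhat smaller odd exponents \cite{ART,JR}. If periodic products are constructed for those exponents, the bounds in Theorems \ref{main} and \ref{neg} will improve accordingly.
\end{rk}

\end{document}
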